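\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact stability results for optically-active charged excitons in quasi-two dimensional systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of a negatively charged exciton ($X^-$) in a perpendicular B-field is determined analytically, with all Landau levels retained. When electrons and hole have the same charge distribution along the field, the optically-active singlet is proved to be bound at every finite field, for all masses and well widths. Neither optically-active state is bound in the lowest Landau level, but arbitrarily weak Landau level mixing is proved to bind both singlet and triplet. The binding energies are then exponentially small, and their exponents are found exactly. If electrons and hole occupy planes a distance $d$ apart, the singlet unbinds at $d\propto B^{-1}$ and the triplet at $d\propto B^{-3/4}$ in the high-field limit. Both coefficients are given explicitly.\\
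PACS: 71.35.Pq 71.35.Ji 78.20.Ls
\end{abstract}

\maketitle

A dilute electron gas in a quantum well shows photoluminescence (PL) lines just below that of the exciton ($X$) \cite{expt}. They are due to the charged exciton, $X^-=2e+1h$, predicted in three dimensions (3D) by Lampert \cite{Lampert} and later studied in two dimensions (2D) \cite{Stebe}. Chapman, Johnson and Nicopoulos \cite{CJN} diagonalized the quasi-2D problem in a truncated basis for GaAs at laboratory B-fields. They concluded that Landau level mixing is needed to bind the optically-active triplet. They also found that separating the electrons from the hole unbinds first the singlet and then the triplet, at distances comparable to the magnetic length. In the lowest Landau level (LLL), a hidden symmetry decouples the zero-momentum exciton from other electrons \cite{hidden}, and numerical work finds only one bound state, a triplet \cite{dark}. Magnetic translation symmetry makes that state dark at all fields \cite{DS}. Larger calculations have since distinguished the bright triplet from the dark one \cite{WQH}, given accurate energies for particular wells \cite{numerics}, and confirmed the sensitivity of the singlet to layer separation \cite{SWQ} (see Ref.~\cite{review} for a recent review). Such calculations cannot separate very weak binding from none. Thus the singlet has been described as unbinding at very high fields \cite{QW}, but whether this happens at a finite field has not been settled. Binding theorems exist in 3D, for $B=0$ \cite{Hill} and for a fixed nucleus in a field \cite{AHS}, but they do not cover a mobile quasi-2D hole.

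This paper treats the problem analytically, without in-plane confinement and without truncating the basis. The geometries are those of Ref.~\cite{CJN}:\\
(i) biplanar, with the hole on a plane a distance $d$ from that of the electrons;\\
(ii) rod, with each charge spread uniformly over the same length $L$ along the field;\\
(iii) coplanar, with $d=L=0$.\\
In (ii) and (iii) the singlet is shown never to unbind. For weak Landau level mixing, the stability boundary and the exponent of the binding energy are obtained for both spin states in all three geometries.

Lengths are measured in units of $l=(\hbar c/eB)^{1/2}$ and energies in units of $e^2/\epsilon l$. With zero-point and Zeeman energies dropped,
\begin{equation}
H=T+V_{ee}(|{\bf x}-{\bf y}|)-V_{eh}(x)-V_{eh}(y),\qquad T=\omega_e(n_1+n_2)+\omega_hn_h .
\end{equation}
Here ${\bf x}={\bf r}_1-{\bf r}_h$, ${\bf y}={\bf r}_2-{\bf r}_h$, the $n_i$ are Landau level indices, and $\omega_{e,h}=a_{e,h}/l$ with $a_{e,h}=\epsilon\hbar^2/m_{e,h}e^2$. Put $a=a_e+a_h$, $\omega=a/l$ and $\sigma=\omega_e/\omega$. The mixing parameter is $\lambda=1/\omega\propto B^{-1/2}$. Each interaction is an average over the perpendicular separation $\zeta$ of the two charges, and is therefore a positive superposition of Gaussians:
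\begin{equation}
V(r)=\big\langle (r^2+\zeta^2)^{-1/2}\big\rangle=\int_0^\infty e^{-\eta r^2}d\mu(\eta),\qquad
d\mu=\frac{\langle e^{-\eta\zeta^2}\rangle}{\sqrt{\pi\eta}}\,d\eta . \label{V}
\end{equation}
Its Fourier transform is $2\pi f(q)/q$, with $f=\langle e^{-q|\zeta|}\rangle$. In (ii) and (iii), $V_{ee}=V_{eh}$ and $d$ is to be set to zero in all formulas.

States are labelled by the angular momentum $M$ and by the oscillator number $k$ of the magnetic translations. The energy does not depend on $k$, so $k=0$ is taken. Recombination leaving an electron in the LLL then requires $M=0$ \cite{DS}, and ``optically-active'' refers to this sector. The operator $\Pi$ that exchanges the electron coordinates equals $+1$ for the singlet and $-1$ for the triplet. Let $E_X<0$ be the exciton ground state energy and ${\cal H}=H-E_X$. The $X^-$ is called bound if the bottom of the spectrum of ${\cal H}$ in its sector, $-\Delta_\pm$, is negative. The two results are:

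(A) {\em In the rod and coplanar geometries the optically-active singlet is bound for every $B>0$, every $L$ and all finite masses.}

(B) {\em Let $\lambda\to0$ with $\sigma$ and $L/l$ fixed and $d/l$ bounded. Define}
\begin{equation}
\gamma_+=w_+\lambda-2d,\qquad \gamma_-=w_-\lambda-\sqrt{\pi/8}\,d^2,\qquad
b=\tfrac14\int_0^\infty f(q)\,q^2e^{-q^2/2}dq ,
\end{equation}
{\em where $w_\pm$ are given by Eq.~(\ref{w}) and are strictly positive. In the biplanar geometry $w_\pm$ and $b$ take their coplanar values. Fix any $\varepsilon>0$. For small enough $\lambda$ the state is unbound if $\gamma_\pm\le-\varepsilon\lambda$. If $\gamma_\pm\ge\varepsilon\lambda$ it is bound, and}
\begin{equation}
\ln(1/\Delta_\pm)=\frac{2b}{\gamma_\pm}\,[1+o(1)] . \label{main}
\end{equation}

Two facts about the exciton are needed first. At zero momentum its radial states are spanned by $g_n=(2\pi)^{-1/2}L_n(t)e^{-t/2}$, $t=r^2/2$, which have kinetic energy $n\omega$. Let $\phi=\sum_nc_ng_n$ be the lowest radial state, normalized by $c_0=1$, and let $v_n=\langle g_n|V|g_0\rangle$. The first fact is
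\begin{equation}
1=c_0\ge c_1\ge c_2\ge\dots>0,\qquad v_n>0. \label{mono}
\end{equation}
To prove it, consider positive superpositions of the Gaussians
\begin{equation}
g_0e^{-st}=(1-\varrho)\sum_n\varrho^ng_n,\qquad \varrho=s/(1+s),\quad s\ge0 . \label{cone}
\end{equation}
This class is closed under limits by Bernstein's theorem. It is preserved by $e^{-\tau T}$, which sends $\varrho\to\varrho e^{-\tau\omega}$ up to a positive factor, and by $e^{\tau V_{eh}}$ because of Eq.~(\ref{V}). (Here and in the next paragraph $\mu$ is cut off at large $\eta$, and the cut-off is removed at the end.) By the Trotter formula, imaginary-time evolution of $g_0$ stays in the class, so $\phi$ belongs to it. Hence $c_n$ and $\phi/g_0$ are non-increasing. The functions $Vg_0$ and $V_{eh}\phi$ contain only Gaussians with $\varrho>0$, so all their coefficients are positive. This gives $v_n>0$ and, through the Schr\"odinger equation, $c_n>0$.

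The second fact is that $\phi$ has energy $E_X$, so that no other exciton state gives a lower dissociation threshold. At zero momentum and angular momentum $j$, write the state as $r^{|j|}e^{ij\theta}g_0\psi(t)$. The Hamiltonian acts on $\psi$ as
\[
-\omega[t\psi''+(|j|+1-t)\psi']-V_{eh}\psi+|j|\omega_{e,h}\psi .
\]
For $\psi=\phi/g_0$ the terms containing $|j|$ are non-negative. This positive function is thus a supersolution, and no $j$ lies below $j=0$ (cf.~Ref.~\cite{AHS}).

At momentum $K$ the complex relative coordinate is $z=Z+\chi$, with $|z|^2=x^2/2$ and $|Z|^2=K^2/2$. Here $\chi=A_e^\dagger-A_h$ is built from the cyclotron ladder operators. Expand the exciton partition function in powers of $V_{eh}$, use Eq.~(\ref{V}), and write each Gaussian as an integral of $e^{-|\alpha|^2/2\eta}e^{i(\bar\alpha z+\alpha z^\dagger)}$ over complex $\alpha$. By Wick's theorem every term is a positive, $K$-independent multiple of
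\[
\frac{1}{\det{\sf A}}\exp\Big[-|Z|^2\sum_{ij}({\sf A}^{-1})_{ij}\Big],\qquad
{\sf A}_{ij}=\frac{\delta_{ij}}{2\eta_i}+\Gamma_{ij},
\]
where $\Gamma_{ij}$ is the free time-ordered thermal average of $\chi(\tau_i)\chi^\dagger(\tau_j)$. The matrix $\Gamma$ is real. Also $e^{-\bar\alpha\Gamma\alpha}$ is a time-ordered thermal average of unitary operators, so its modulus is at most 1 by H\"older's inequality. Thus ${\sf A}$ is real with positive definite symmetric part, which implies $\det{\sf A}>0$ and $\sum_{ij}({\sf A}^{-1})_{ij}>0$. Every term is largest at $K=0$, and the zero temperature limit gives the second fact.

Result (A) now follows from a trial function. The state
\[
\Psi_1=e^{i{\bf r}_h\times{\bf r}_1/2}\,\phi(x)\,g_0(r_2)
\]
describes a zero-momentum exciton and a free electron (the sign of the phase is set by the field direction). It has $k=M=0$ and satisfies ${\cal H}\Psi_1=I\Psi_1$, with $I=V_{ee}(|{\bf x}-{\bf y}|)-V_{eh}(y)$. For a real radial function $G(y)$, the state $\Phi=G\Psi_1$ lies in the same sector, and
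\begin{equation}
{\cal H}\Phi=[T,G]\Psi_1+GI\Psi_1,\qquad
\langle\Phi|{\cal H}|\Phi\rangle=\int d^2x\,d^2y\,\phi(x)^2\Big[\frac\omega2|\nabla G|^2+G^2I\Big]. \label{direct}
\end{equation}
As in the theory of weak binding in 2D \cite{Simon}, take $G=G_R$, a smooth function of $\ln y/\ln R$ that falls from 1 at $y=R$ to 0 at $y=R^2$. Both $\|\nabla G_R\|$ and $\|\nabla^2G_R\|$ vanish as $R\to\infty$. The function $\int d^2x\,\phi^2I$ is $O(y^{-3})$. Its integral, read off from its Fourier transform at $q\to0$, is $2\pi d\sum_n c_n^2$.

The exchange term $\langle\Pi\Phi|{\cal H}|\Phi\rangle$ has an integrand that decays rapidly in both $x$ and $y$, so $G_R$ can be replaced by 1 in the limit. After the Gaussian integral over ${\bf r}_h$ it becomes
\[
\int d^2x\,d^2y\,\phi(x)\phi(y)\,e^{-|{\bf x}-{\bf y}|^2/4+i{\bf x}\times{\bf y}/2}\,I .
\]
Expand $V_{ee}(r)=\sum_nv_n^{ee}L_n(r^2/2)$. The exponential multiplied by $L_n(|{\bf x}-{\bf y}|^2/2)$ is $2\pi$ times the projector on the $n$th Landau level, whose only radial state is $g_n$. Hence for $\Psi=(1\pm\Pi)G_R\Psi_1$,
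\begin{equation}
\lim_{R\to\infty}\langle\Psi|{\cal H}|\Psi\rangle
=4\pi\sum_{n\ge0}\Big[d\,c_n^2\pm c_n\big(c_nv_n^{ee}-v_n^{eh}\big)\Big]. \label{born}
\end{equation}
For the singlet with $V_{ee}=V_{eh}$ this equals
\[
-4\pi\sum_{n\ge1}v_nc_n(1-c_n),
\]
which is strictly negative by Eq.~(\ref{mono}), since $c_n\to0$. This proves (A). The argument holds for any envelope function shared by electrons and hole, and for $X^+$ on interchanging the masses. In the biplanar geometry, a negative value of Eq.~(\ref{born}) is a sufficient condition for binding at any field.

The proof of (B) has four steps. The LLL energy is written as a sum of squares, its response to a weak attraction is found, Landau level mixing is shown to act as such a perturbation, and the strength of the perturbation is computed. Below, $C$ and $c$ are positive constants independent of $\lambda$ and $d$.

In the first step, let $P$ project on the LLL, and let ${\bf K}$ and ${\bf K}'$ be the guiding-centre parts of ${\bf x}$ and ${\bf y}$ (cf.~Ref.~\cite{Dz}). The components of ${\bf K}$ commute, and ${\bf K}'$ is their conjugate momentum rotated by $90^\circ$. Optically-active LLL states are radial functions of ${\bf K}$, on which $\Pi$ acts as the Fourier transform. They are written $\xi=\sum_m\xi_me_m$ with $e_m=\pi^{-1/2}L_m(K^2)e^{-K^2/2}$. In the state $e_m$ the electrons have relative angular momentum $m$, so $\Pi=(-1)^m$ and $V_{ee}$ equals its pseudopotential $V_m=\int(1+4\eta)^{-m-1}d\mu$. The attraction is
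\[
PV_{eh}(x)P=U(K)=\int e^{-sK^2}d\nu(s),\qquad s=\frac{\eta}{1+2\eta}<\frac12,\qquad d\nu=\frac{d\mu}{1+2\eta}.
\]
Note that $\int s\,d\nu=b$, evaluated for now with the $f$ of $V_{eh}$. The Laguerre generating function gives the matrix elements of $p=e^{-sK^2}$:
\begin{equation}
\sum_{m'}p_{mm'}z^{m'}=\frac{[z+s(1-z)]^m}{[1+s(1-z)]^{m+1}} . \label{gen}
\end{equation}
All Taylor coefficients are positive, because
\[
\frac{z+s(1-z)}{1+s(1-z)}=\frac{s}{1+s}+\frac{z}{(1+s)(1+s-sz)} .
\]
The operator $U(K)+U(K')$ has the matrix $W_{mm'}=[1+(-1)^{m+m'}]\int p_{mm'}d\nu\ge0$. Setting $z=\pm1$ in Eq.~(\ref{gen}) gives $\sum_{m'}W_{mm'}=U(0)+V_m^{eh}$. Since $E_X=-U(0)$ in the LLL, the energy of a real state $\xi$ is
\begin{equation}
{\cal F}_0(\xi)={\cal E}(\xi)+\sum_m\delta V_m\,\xi_m^2,\qquad
{\cal E}(\xi)=\frac12\sum_{mm'}W_{mm'}(\xi_m-\xi_{m'})^2 , \label{squares}
\end{equation}
with $\delta V_m=V_m^{ee}-V_m^{eh}\ge0$. Thus no optically-active state is bound in the LLL, in any of the three geometries. From here on $\xi$ has a definite parity, $m_0=0$ or 1 is the lowest index of that parity, and ${\bf 1}$ is the constant sequence on those indices.

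The second step is to show that, as $\delta\to0$,
\begin{equation}
\kappa(\delta)\equiv\min\big\{{\cal E}(\xi)+\delta\|\xi\|^2:\ \xi_{m_0}=1\big\}=\frac{b+o(1)}{2\ln(1/\delta)} . \label{cap}
\end{equation}
Equation (\ref{gen}) generates the distribution of a sum of $m+1$ independent variables, with mean $m+s$ and variance $2sm+O(1)$. The local central limit theorem then gives $W_{m,m+2}\ge c(m+1)^{-1/2}$, so that
\begin{equation}
|\xi_m-\xi_{m_0}|\le C(m+1)\,{\cal E}(\xi)^{1/2}. \label{growth}
\end{equation}
The alternating part of $W$ has small moments. Indeed
\[
\sum_{m'}(-1)^{m+m'}p_{mm'}e^{\theta(m'-m)}=\frac{(1-s-se^{-\theta})^m}{(1+s+se^{\theta})^{m+1}}
\]
is bounded by $(1+s)^{-m}$ for complex $|\theta|\le1$, and $\int(1+s)^{-m}d\nu=O(m^{-1/2})$. The moments $\sum_{m'}W_{mm'}(m'-m)^j$ are therefore $b+O(m^{-1/2})$, $2bm+O(1)$ and $O(m^2)$ for $j=1,2,4$. For $\ell_m=\int_{m+1}^\infty e^{-\delta u}du/u$, Taylor expansion now gives
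\[
\sum_{m'}W_{mm'}(\ell_m-\ell_{m'})=-b\delta e^{-\delta(m+1)}+r_m,\qquad |r_m|\le C(m+1)^{-3/2},
\]
uniformly in $\delta$. (Terms with $m'<m/2$ are controlled by the fourth moment.) The left side sums to zero over either parity, so $\sum r_m\to b/2$.

The minimizer in Eq.~(\ref{cap}) obeys $0\le\xi_m\le1$, since truncation to this range lowers the energy. It also obeys $\sum_{m'}W_{mm'}(\xi_m-\xi_{m'})+\delta\xi_m=\kappa\delta_{mm_0}$. Multiplying by $\ell_m$ and summing yields
\[
\kappa\,\ell_{m_0}=\sum\xi_mr_m+\delta\sum\xi_m\big[\ell_m-be^{-\delta(m+1)}\big].
\]
The last term is $O(\kappa^{1/2})$ by the Cauchy--Schwarz inequality, while $\ell_{m_0}=\ln(1/\delta)+O(1)$. Hence $\kappa\to0$. Equation (\ref{growth}) then gives $\xi_m\to1$ for each $m$, so $\sum\xi_mr_m\to b/2$. This proves Eq.~(\ref{cap}).

In the third step the higher Landau levels are eliminated exactly by Feshbach's method \cite{Feshbach}. Put $Q=1-P$ and
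\begin{equation}
{\cal R}=Q(Q{\cal H}Q)^{-1}Q,\qquad {\cal F}_\lambda={\cal H}-{\cal H}{\cal R}{\cal H}=P{\cal F}_\lambda P . \label{fesh}
\end{equation}
Let $\hat n=n_1+n_2+n_h$ and $\|\Psi\|_-=\|(1+\hat n)^{-1/2}\Psi\|$. Each interaction obeys the usual form bound $0\le V\le C(1+\hat n)$, and $\lambda T$ does not depend on $\lambda$. Consequently $E_X$, $\phi$ and the bounded operator ${\cal F}_\lambda$ are analytic in a disc $|\lambda|\le\lambda_0$, and ${\cal F}_\lambda$ reduces to Eq.~(\ref{squares}) at $\lambda=0$. As a form in the norm $\|\cdot\|_-$, ${\cal R}=QT^{-1}+O(\lambda^2)$. The radial equation gives $|\phi|,|\nabla\phi|\le Ce^{-r^2/5}$ throughout the disc.

For real $\lambda>0$ the matrix ${\cal F}_\lambda$ is real, by time reversal combined with a reflection. Adding a constant $\Delta\ge0$ to ${\cal H}$ adds an operator $\Delta[1+O(\lambda^2)]$ to ${\cal F}_\lambda$. Since $Q{\cal H}Q>0$, the operators ${\cal H}$ and ${\cal F}_\lambda$ bind together, with binding energies in the ratio $1+O(\lambda^2)$.

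Weakly bound states are very extended, so an estimate of ${\cal F}_\lambda-{\cal F}_0$ in the ordinary norm is not enough. What is needed is
\begin{equation}
|{\cal F}_\lambda(\xi)-{\cal F}_0(\xi)|\le C|\lambda|\,\|\xi\|_*^2,\qquad \|\xi\|_*^2={\cal E}(\xi)+\xi_{m_0}^2 . \label{key}
\end{equation}
By analyticity and the Schwarz lemma it suffices to show $|{\cal F}_\lambda(\xi)|\le C$ for $|\lambda|=\lambda_0$ and $\|\xi\|_*=1$. This is done by splitting $\xi$ into a slow exciton and a remainder of bounded norm.

The form ${\cal E}$ is an integral over $d\nu(s)$ of non-negative forms, so one of these with $s\in[1/8,1/4]$ is at most $C$ on $\xi$. For this $s$ put $p'=\Pi p\Pi$ and $S=1-p-p'$. That form is $S$ plus a positive pseudopotential, so $\langle\xi|S|\xi\rangle\le C$. Now
\[
S=S^2+p(1-p)+p'(1-p')-pp'-p'p .
\]
The operator $pp'$ has a Gaussian kernel, so its matrix elements fall faster than any power of $m+m'$. Its expectation value is therefore bounded, by Eq.~(\ref{growth}). It follows that $\|S\xi\|\le C$ and $\langle\xi|p(1-p)|\xi\rangle\le C$.

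Let $G$ be the function whose unitary Fourier transform is $\hat G=p\xi$. The last bound gives $\|K(1+K)\hat G\|\le C$, and hence $\int K^{1/4}|\hat G|\,d^2K\le C$. Equation (\ref{growth}) gives $|\int\hat G\,d^2K|\le C$. Using $|e^{i{\bf K}\cdot{\bf y}}-1|\le2(Ky)^{1/4}$ and $|e_m(K)-e_m(0)|\le C(m+1)^{1/8}K^{1/4}$, one obtains
\begin{equation}
\|\nabla G\|+\|\nabla^2G\|\le C,\qquad |G(y)|\le C(1+y)^{1/4},\qquad |(p\xi)_m|\le C(m+1)^{1/8}. \label{G}
\end{equation}
Since $\xi=S\xi+(1\pm\Pi)p\xi$, the last of these also gives
\begin{equation}
\sum_m(m+1)^{-3/2}\xi_m^2\le C\|\xi\|_*^2 . \label{hardy}
\end{equation}

Set $\Phi=G\Psi_1$. The guiding-centre part of $\Psi_1$ is $2\pi\delta({\bf K})$, and averaging over the cyclotron motion gives $P\Phi=e^{-K^2/2}\hat G$. Thus $\Psi=(1\pm\Pi)\Phi+h$ has $P\Psi=\xi$, where
\[
h=S\xi+(1\pm\Pi)(1-e^{-K^2/2})\hat G,\qquad \|h\|\le C .
\]
Equation (\ref{fesh}) expresses ${\cal F}_\lambda(\xi)$ as $\langle\Psi|{\cal H}-{\cal H}{\cal R}{\cal H}|\Psi\rangle$, with the bra taken at $\bar\lambda$. This is bounded once three quantities are bounded, and Eqs.~(\ref{direct}) and (\ref{G}) control each of them:\\
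(1) $\langle\Phi|{\cal H}|\Phi\rangle$, because $\int d^2x\,\phi^2I$ is locally integrable and $O(y^{-3})$.\\
(2) $\langle\Pi\Phi|{\cal H}|\Phi\rangle$, because its integrand has Gaussian decay in $x$ and $y$.\\
(3) $\|{\cal H}\Phi\|_-$. The commutator term has norm at most $C(\|\nabla G\|+\|\nabla^2G\|)$. With each $V$ replaced by $\min(V,1)$, one has $|I|\le C(1+x)^2/(1+y)^2$, so $GI\Psi_1$ has bounded norm. Each remaining short-range part $V'$ obeys $\|V'\Phi\|_-^2\le C\int V'|\Phi|^2\le C$.\\
This proves Eq.~(\ref{key}).

The separation $d$ enters ${\cal F}_0$ through $\delta V_m$. The explicit pseudopotentials give $cd\le\delta V_0\le Cd$ and $\delta V_1\ge cd^2$, and $\delta V_m\le Cd^2m^{-3/2}$ for $m\ge1$. If $\delta V_{m_0}$ exceeds a large multiple of $\lambda$, Eqs.~(\ref{squares}) and (\ref{key}) show that ${\cal F}_\lambda\ge0$, as (B) asserts. It remains to treat $d=O(\lambda)$ for the singlet and $d^2=O(\lambda)$ for the triplet. In that range Eqs.~(\ref{key}) and (\ref{hardy}) bound the form ${\cal B}={\cal F}_\lambda-{\cal E}$ by $C\lambda\|\xi\|_*^2$.

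This form extends by continuity to ${\bf 1}$. To see this, take $\xi^R=P(1\pm\Pi)G_R\Psi_1$. Its components tend to $4\pi e_m(0)=4\sqrt\pi$. Also ${\cal E}(\xi^R)\le8b\|\nabla G_R\|^2\to0$, because $W_{mm'}\le2U_{mm'}$ and $U(0)-U(K)\le bK^2$. So $\xi^R\to4\sqrt\pi\,{\bf 1}$ in the norm $\|\cdot\|_*$. Any $\xi$ is $\xi_{m_0}{\bf 1}$ plus a remainder whose squared norm is ${\cal E}(\xi)$. The cross term in ${\cal B}$ is at most $C(\lambda^{1/2}{\cal E}+\lambda^{3/2}\xi_{m_0}^2)$. Hence
\begin{equation}
{\cal F}_\lambda(\xi)=[1+O(\lambda^{1/2})]\,{\cal E}(\xi)+[{\cal B}({\bf 1})+O(\lambda^{3/2})]\,\xi_{m_0}^2 . \label{reduced}
\end{equation}

The fourth step is to compute ${\cal B}({\bf 1})$. Applying Eq.~(\ref{fesh}) to $(1\pm\Pi)G_R\Psi_1$ shows that $16\pi{\cal B}({\bf 1})$ equals the right side of Eq.~(\ref{born}) minus $2\langle I\Psi_1|(1\pm\Pi){\cal R}|I\Psi_1\rangle$. In Eq.~(\ref{born}), $c_n=\lambda v_n/n$ to leading order for $n\ge1$. In the biplanar geometry the $n=0$ term contains
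\[
v_0^{ee}-v_0^{eh}=\int_0^\infty(1-e^{-qd})e^{-q^2/2}dq=d-\sqrt{\pi/8}\,d^2+O(d^3).
\]
In the term with ${\cal R}$, dominated convergence allows $I\Psi_1$ to be evaluated at $\lambda=d=0$, with an error $o(\lambda)$. Thus ${\cal B}({\bf 1})=-\gamma_\pm/4+o(\lambda)$, with
\begin{equation}
w_\pm=\pm\sum_{n\ge1}\frac{v_n^2}{n}+\frac1{2\pi}\langle I\Psi_1|(1\pm\Pi)\,Q(\lambda T)^{-1}|I\Psi_1\rangle . \label{wdef}
\end{equation}
If $\gamma_\pm\le-\varepsilon\lambda$, Eq.~(\ref{reduced}) is non-negative. If $\gamma_\pm\ge\varepsilon\lambda$, it lies between two forms whose binding energies solve $\kappa(\delta[1+o(1)])=[1+o(1)]\gamma_\pm/4$. Equation (\ref{cap}) then gives Eq.~(\ref{main}).

To evaluate $w_\pm$, let $\boldsymbol\rho_i$ be the cyclotron coordinates. Since ${\bf K}=0$ on $\Psi_1$,
\[
I\Psi_1=\int\frac{d^2q}{2\pi}\,\frac{f(q)}q\,e^{-i{\bf q}\cdot({\bf K}'+\boldsymbol\rho_2)}
\big[e^{i{\bf q}\cdot\boldsymbol\rho_1}-e^{i{\bf q}\cdot\boldsymbol\rho_h}\big]\Psi_1 .
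\]
The components $(n_1,n_2,n_h)$ that survive are $(i,j,0)$ and $(0,j,i)$ with $i\ge1$. Put $N=i+j$. Each component is a function of ${\bf K}'$ whose Fourier transform has modulus $\binom Nj^{1/2}u_N(q)$, where $u_N=f(q)q^{N-1}e^{-q^2/2}/\sqrt{2^NN!}$. Define
\begin{equation}
D_N=\int_0^\infty u_N^2\,q\,dq,\qquad Y_N=\int_0^\infty\!\!\int_0^\infty u_N(q)u_N(q')J_N(qq')\,qq'\,dq\,dq' .
\end{equation}
Unitarity of the Hankel transform gives $|Y_N|\le D_N$. Each component has squared norm $2\pi\binom NjD_N$.

Exchange couples only $(i,j,0)$ to $(j,i,0)$, for $i,j\ge1$, and $(0,0,N)$ to itself. On their guiding-centre parts $\Pi$ is the Hankel transform of order $N$ times $(-1)^m$, where $m$ belongs to the nodeless state. The condition $M=0$ gives $m=N$ in the first case and $m=0$ in the second. In the first case, interchanging $\boldsymbol\rho_1$ and $\boldsymbol\rho_2$ supplies a further $(-1)^N$. Every overlap is therefore $+2\pi\binom NjY_N$, and
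\begin{align}
w_\pm={}&\sum_{N\ge1}\frac1N\left[\pm v_N^2+\frac{D_N+(2^N-2)(D_N\pm Y_N)}{\sigma}+\frac{D_N\pm Y_N}{1-\sigma}\right]\nonumber\\
&+\sum_{i,j\ge1}\binom{i+j}{j}\frac{D_{i+j}}{\sigma j+(1-\sigma)i} . \label{w}
\end{align}
In the coplanar geometry ($f=1$) the integrals are
\begin{equation}
v_N=\frac{\Gamma(N+\frac12)}{\sqrt2\,N!},\qquad D_N=\frac1{2^{N+1}N},\qquad
Y_N=\frac{v_N^2}{2^N}\,{}_2F_1(\tfrac12,\tfrac12;N+1;-1). \label{cop}
\end{equation}

It remains to show that $w_\pm>0$. For the singlet this is evident. For the triplet the term $-v_N^2$ must be overcome. Pairing $(i,j)$ with $(j,i)$ shows that the double sum is at least $\sum_N2(2^N-2)D_N/N$. For $N\ge2$ the total coefficient of $1/N$ is thus at least $(2^{N+1}-3)D_N-v_N^2$. For $N=1$, minimizing over $\sigma$ shows that it is at least $(\sqrt{D_1}+\sqrt{D_1-Y_1})^2-v_1^2$.

Two inequalities now suffice. First, $v_N$ and $D_N$ are their coplanar values multiplied by averages of $f$ and $f^2$ over $u=q^2/2$, with weights $u^{N-1/2}e^{-u}$ and $u^{N-1}e^{-2u}$ respectively. The ratio of these weights increases with $u$, while $f$ decreases. So $v_N^2/D_N$ is at most its coplanar value, which is $\pi/2$ for $N=1$ and below $2^N$ in general. This settles $N\ge2$.

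Second, $u_1$ is a positive superposition of Gaussians $e^{-\alpha q^2/2}$ with $\alpha\ge1$. A pair $\alpha,\alpha'$ contributes $1/(\alpha+\alpha')$ to $D_1$. Expanding $J_1$ shows that its contribution to $Y_1$ is
\[
\frac\pi4\,\frac{{}_2F_1(\frac12,\frac12;2;-1/\alpha\alpha')}{\sqrt{\alpha\alpha'}\,(1+\alpha\alpha')}\le\frac{\pi}{4(\alpha+\alpha')} .
\]
Hence $Y_1\le\pi D_1/4$. Since $(1+\sqrt{1-\pi/4})^2>2>\pi/2$, the $N=1$ term is positive as well. This completes the proof of (B).

The formulas can be checked in three ways. (a) For $V_{ee}=V_{eh}$ the constant sequence has zero energy in Eq.~(\ref{squares}), as the hidden symmetry requires \cite{hidden}. (b) For $f=1$ the exciton mass $1/2b=\sqrt{8/\pi}$ and the second-order exciton energy $-\lambda\sum v_n^2/n=-0.691\lambda$ are the known values \cite{exciton}. (c) Summing the electron-electron terms over all $i+j=N$ gives $2^ND_N$ and $2^NY_N$. For $f=1$ these equal $2\sum_m(\pm1)^m(V^m_{0N})^2$, where $V^m_{0N}=\Gamma(m+\frac12)\Gamma(N+\frac12)/[2\sqrt{\pi\,m!N!(m+N)!}]$ is the two-electron inter-level matrix element. This independently confirms the sign of the electron-electron exchange overlaps.

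The consequences for the three geometries are as follows. In the coplanar geometry, summing Eq.~(\ref{w}) with Eq.~(\ref{cop}) gives
\[
w_\pm\simeq\pm0.691+\frac{0.531\pm0.216}{\sigma}+\frac{0.291\pm0.212}{1-\sigma}+w_0(\sigma).
\]
The double sum $w_0$ rises from $\ln^22\simeq0.480$ at $\sigma=\frac12$ to $0.531$ at $\sigma=0$ and 1. Equal masses give $w_+\simeq3.67$ and $w_-\simeq0.58$. In ordinary units
\[
\Delta_\pm=\frac{e^2}{\epsilon l}\exp\left\{-[1+o(1)]\sqrt{\frac\pi8}\,\frac{a}{w_\pm l}\right\}.
\]
Both binding energies eventually fall exponentially in $\sqrt B$, but neither vanishes at large finite $B$. The high-field unbinding of the singlet occurs only at $B=\infty$.

In the biplanar geometry the critical separations follow from $\gamma_\pm=0$:
\[
d_s\simeq\frac{w_+}2\,\frac{l^2}a\propto B^{-1},\qquad
d_t\simeq\Big(\frac8\pi\Big)^{1/4}\Big(\frac{w_-l^3}{a}\Big)^{1/2}\propto B^{-3/4}.
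\]
The powers differ because, to first order in $d$, $V_{ee}-V_{eh}$ is the contact potential $2\pi d\,\delta({\bf r})$, which the triplet does not feel. This accounts for the order of unbinding found in Ref.~\cite{CJN} and for the fragility of the singlet found in Ref.~\cite{SWQ}. It also shows that the magnetic length alone does not set the critical separations, since $d_s/l$ and $d_t/l$ both vanish at high field.

In the rod geometry, $w_->0$ for every $L/l$ and every mass ratio. Together with Eq.~(\ref{squares}), this proves for weak mixing what Ref.~\cite{CJN} inferred from GaAs calculations: the optically-active triplet is unbound in the LLL and is bound by the higher Landau levels.

These results have definite limits. Result (A) holds at laboratory fields but does not give the size of $\Delta_+$. Result (B) requires $l\ll a_e,a_h$, which is not reached in GaAs experiments, and it does not fix the prefactor of the exponential. The energies $\Delta_\pm$ are Coulomb splittings between the $X$ and $X^-$ lines. Oscillator strengths have not been calculated, and the occupation of each state will also depend on the Zeeman energy and on the dark triplet.

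To summarize, the optically-active singlet $X^-$ is bound at every finite B-field when electrons and hole share the same charge distribution along the field. Arbitrarily weak Landau level mixing binds the optically-active triplet as well. In that regime the exponents of both binding energies, and the layer separations at which the two states unbind, have been found exactly to leading order.

\end{document}
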